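\documentclass[aps,prd,onecolumn,nofootinbib,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tR}{\widetilde{\mathcal{R}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\pc}{p_{\rm crit}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\allowdisplaybreaks

\begin{document}

\title{Stability and Instability of Ricci-Flat Black Holes in Quadratic Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations suggest that the Ricci-flat subsector of Quadratic Gravity is stable apart from one long-wavelength instability. We determine analytically which subextremal Kerr black holes have growing modes, for all positive values of the spin-0 mass $m_0$ and the spin-2 mass $m_2$. A Schwarzschild black hole of mass $M$ is mode stable if and only if $2Mm_2\geq\pc$, a constant between $4/5$ and $1$. No nonspherical mode of either parity grows, whatever the masses. Every rotating Kerr black hole has infinitely many growing modes, however small its spin and however large the masses. In all unstable cases we construct an exact solution of the nonlinear vacuum equations which starts arbitrarily close to the black hole and leaves the Ricci-flat subsector.
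\end{abstract}

\maketitle

\section{Motivation}

Every vacuum solution of General Relativity (GR) also solves the equations of Quadratic Gravity (QG), the theory obtained by adding curvature-squared terms to the action~\cite{Stelle}. The initial value problem of QG is locally well posed~\cite{Noakes,FHK}, and exactly Ricci-flat data evolve as in GR. Whether the two theories make the same vacuum predictions therefore depends on the fate of small Ricci curvature.

Held and Lim~\cite{HL} addressed this question with $(3+1)$ simulations. They recovered a known monopole instability of Schwarzschild black holes for $p\equiv2Mm_2\lesssim0.87$ and saw no other departure from Ricci flatness. They concluded that the Ricci-flat subsector appears to be otherwise nonlinearly stable. Later simulations followed unstable black holes into the nonlinear regime~\cite{ES,HL2}.

The monopole instability~\cite{BF,BCP,HZ} is the Gregory--Laflamme instability of the black string~\cite{GL}. It has been proven for small $p$~\cite{HW,PW} and for $0.3\leq p\leq0.8$~\cite{Coll}. The statement that it is the only instability of Schwarzschild rests on numerical searches in the polar (even-parity) sector~\cite{Kudoh,BCP}, see~\cite{LPZ} for recent spectra. The recent analysis in~\cite{GRR} excludes growing axial modes with $\ell\geq2$, and growing polar modes in the eikonal limit. We know of no proof for the polar modes at finite $\ell\geq1$.

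Rotating black holes are expected to be superradiantly unstable to massive fields. This expectation is based on approximations and numerics, for spin 0~\cite{ZE,Det,Dolan} and for spin 2~\cite{BCP,ES,DS}, and it was applied to fourth-order gravity in~\cite{HO}. The closest theorem is due to Shlapentokh-Rothman~\cite{SR}, who constructed growing scalar modes for an open set of masses near the integer multiples of the horizon angular velocity. It does not cover a prescribed mass on a prescribed black hole, and it leaves open whether some rotating black holes escape the instability, cf.~\cite[Sec.~6.3]{VdM}.

Here we close both gaps and extend the instabilities to the nonlinear theory. In Sec.~\ref{sec:setup} we collect the field equations. In Sec.~\ref{sec:derivation} we reduce the massive spin-2 field on Schwarzschild to a system whose potential matrix depends neither on the frequency nor on the mass. In Sec.~\ref{sec:method} we show that its stability can change only at a static solution, and we count these solutions. Section~\ref{sec:results} contains three theorems: on Schwarzschild, on Kerr, and on nonlinear instability. We discuss their scope in Sec.~\ref{sec:discussion}. Technical steps are given in the appendices. No argument relies on numerical computation.

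The signature is $(-,+,+,+)$ and $G=c=1$. A prime denotes $\partial_r$.

\section{Setup: Ricci-flat black holes in Quadratic Gravity}
\label{sec:setup}

The Lagrangian is proportional to $R+R^2/(6m_0^2)-C_{abcd}C^{abcd}/(2m_2^2)$, with $0<m_0,m_2<\infty$. With the Ricci scalar $\cR$ and the traceless Ricci tensor $\tR_{ab}$ as independent variables, the vacuum equations read~\cite{Noakes,HL}
\begin{align}
R_{ab}[g]&=\tR_{ab}+\tfrac14g_{ab}\cR,\label{eq:metric}\\
\Box\cR&=m_0^2\cR,\label{eq:trace}\\
\Box\tR_{ab}&=m_2^2\tR_{ab}-\kappa\left(\nabla_a\nabla_b-\tfrac14m_0^2g_{ab}\right)\cR+\mathcal N_{ab},\label{eq:traceless}
\end{align}
where $\kappa=\frac13(m_2^2/m_0^2-1)$ and
\begin{equation*}
\mathcal N_{ab}=-2C_{acbd}\tR^{cd}+2\tR_a{}^c\tR_{bc}-\tfrac12g_{ab}\tR^{cd}\tR_{cd}+\left(\kappa+\tfrac23\right)\cR\tR_{ab}.
\end{equation*}
They express the vanishing of the Euler--Lagrange tensor
\begin{equation}
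\mathcal E_{ab}[g]=G_{ab}-m_2^{-2}\left[\Box G_{ab}+\kappa(\nabla_a\nabla_b-g_{ab}\Box)R-\mathcal N_{ab}\right],\label{eq:EL}
\end{equation}
which is divergence free for every metric.

On a Ricci-flat background let $(\cL h)_{ab}=\Box h_{ab}+2R_{acbd}h^{cd}$. The trace, the divergence and the symmetrized gradient intertwine $\cL$ with $\Box$. At linear order, the tensor
\begin{equation*}
\psi_{ab}=\tR_{ab}-\frac{1}{3m_0^2}\left(\nabla_a\nabla_b-\tfrac14m_0^2g_{ab}\right)\cR
\end{equation*}
therefore decouples from $\cR$. With the Bianchi identity one finds
\begin{equation}
\cL\psi=m_2^2\psi,\qquad\nabla^a\psi_{ab}=0,\qquad\psi^a{}_a=0.\label{eq:FP}
\end{equation}
Conversely, any solution $(\cR,\psi)$ of Eqs.~\eqref{eq:trace} and \eqref{eq:FP} is the curvature of the linearized solution
\begin{equation}
h_{ab}=-\frac{2}{m_2^2}\psi_{ab}-\frac{\cR}{3m_0^2}g_{ab}.\label{eq:h}
\end{equation}
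The pair $(\cR,\psi)$ is gauge invariant and vanishes exactly for the perturbations of GR.

Our background is a Kerr metric $g_0$ with $|a|<M$. Let $\Delta=r^2-2Mr+a^2=(r-r_+)(r-r_-)$ and $\Omega_H=a/(r_+^2+a^2)$. We use the advanced time $v=t+r_*$ and the Kerr--Schild time $\tau=v-r$. The slices of constant $\tau$ are copies of $\Sigma=\{r\geq r_{\rm in}\}$, for a fixed $r_{\rm in}\in(r_-,r_+)$. The inner boundary is spacelike and needs no boundary condition. The Sobolev spaces $H^s$ on $\Sigma$ refer to Cartesian Kerr--Schild components, and $H^\infty=\bigcap_sH^s$.

A \emph{growing mode} is a nonzero solution $(\cR,\psi)=e^{\sigma\tau}u$ of Eqs.~\eqref{eq:trace} and \eqref{eq:FP} with $u\in H^\infty$ and $\re\sigma>0$. It is smooth across the future horizon and decays at infinity. The black hole is \emph{mode stable} if it has no growing mode.

\section{Derivation: a closed system for the massive spin-2 field}
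\label{sec:derivation}

In this section and the next, $a=0$ and $2M=1$, so that $m_2=p$. We abbreviate
\begin{equation*}
x=1/r,\quad f=1-x,\quad b=2-3x,\quad c=2-9x+\tfrac{15}{2}x^2,\quad\lambda=\ell(\ell+1).
\end{equation*}
A scalar field of mass $\mu$ has no growing mode on Schwarzschild, because $-\partial_{r_*}^2+f(\mu^2+x^3+\lambda x^2)$ is nonnegative. Only $\psi$ remains to be studied.

\subsection{Decomposition of the wave equation}

Greek indices refer to the $(t,r)$ plane, with connection $D$ and $r_\alpha=D_\alpha r$. Capital indices refer to the unit sphere, with metric $\Omega_{AB}$ and connection $\cD$. For a traceless $\psi$ we set
\begin{equation*}
\psi_{\alpha A}=rV_{\alpha A},\quad\psi_{AB}=r^2S_{AB},\quad S=S^A{}_A=-\psi^\alpha{}_\alpha,\quad Z=r^\alpha r^\beta\psi_{\alpha\beta},\quad X_A=r^\alpha V_{\alpha A}.
\end{equation*}
With $P=r^2(D^\alpha D_\alpha+2xr^\alpha D_\alpha-p^2)$, the wave equation in \eqref{eq:FP} becomes (App.~\ref{app:components})
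\begin{align}
(P+\cD^2)\psi_{\alpha\beta}&=4r_{(\alpha}\cD^AV_{\beta)A}-2r_\alpha r_\beta S+4r_{(\alpha}\psi_{\beta)\gamma}r^\gamma+2x\psi_{\alpha\beta}+3xg_{\alpha\beta}S,\nonumber\\
(P+\cD^2)V_{\alpha A}&=2r_\alpha\cD^BS_{AB}-2r^\beta\cD_A\psi_{\alpha\beta}+4r_\alpha X_A+(f-x)V_{\alpha A},\label{eq:components}\\
(P+\cD^2)S_{AB}&=-4\cD_{(A}X_{B)}+2S_{AB}-\Omega_{AB}(2Z+3xS).\nonumber
\end{align}
The divergence $j_b=\nabla^a\psi_{ab}$ has components
\begin{equation}
j_\beta=D^\alpha\psi_{\alpha\beta}+x\left(\cD^AV_{\beta A}-r_\beta S+2r^\alpha\psi_{\alpha\beta}\right),\qquad
xj_B=D^\alpha V_{\alpha B}+x\left(\cD^AS_{AB}+3X_B\right).\label{eq:div}
\end{equation}
Since $D_\alpha r_\beta=\frac12x^2g_{\alpha\beta}$, the product rule gives
\begin{equation*}
PX_A=r^\alpha PV_{\alpha A}+D^\alpha V_{\alpha A},\qquad
PZ=r^\alpha r^\beta P\psi_{\alpha\beta}+2r^\beta D^\alpha\psi_{\alpha\beta}-\tfrac12x^2S.
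\end{equation*}
The two constraints $j^r=0$ and $j_A=0$ remove the first derivatives from the right-hand sides. Hence the equations for $Z$, $X_A$ and $S_{AB}$ close.

Let $Y$ be a spherical harmonic. Set $Y_A=\cD_AY$ in the polar sector and $Y_A=\epsilon_A{}^B\cD_BY$ in the axial sector, and let $Y_{AB}$ be the traceless part of $\cD_{(A}Y_{B)}$. Then $-\cD^2$ equals $\lambda$, $\lambda-1$ and $\lambda-4$ on $Y$, $Y_A$ and $Y_{AB}$, and $\cD^BY_{AB}=-\frac12(\lambda-2)Y_A$. From now on $Z$ and $S$ denote coefficients of $Y$, while $X_A=XY_A$ and the traceless part of $S_{AB}$ is $WY_{AB}$. In the polar sector we obtain
\begin{equation}
P\Phi=\mathsf V\Phi,\qquad
\Phi=\begin{pmatrix}Z\\X\\S\\W\end{pmatrix},\qquad
\mathsf V=\begin{pmatrix}
\lambda+2b&-2\lambda b&-c&0\\
-2&\lambda-2+3b&b/2&-(\lambda-2)b/2\\
-4&4\lambda&\lambda-2+2b&0\\
0&-4&0&\lambda-2
\end{pmatrix}.\label{eq:closed}
\end{equation}
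In the axial sector the rows and columns of $Z$ and $S$ are deleted. Those of $W$ are deleted for $\ell\leq1$, and those of $X$ for $\ell=0$.

For time dependence $e^{\sigma t}$, Eq.~\eqref{eq:closed} is the eigenvalue problem
\begin{equation}
A_p(r\Phi)=-\sigma^2r\Phi,\qquad A_p=-\partial_{r_*}^2+f\left(p^2+x^3+x^2\mathsf V\right)\quad\text{on }L^2(dr_*).\label{eq:Ap}
\end{equation}
The component $\psi^t{}_t=-S-Z/f$ is fixed by the trace. The coefficients $E$ of $\psi^r{}_t$ and $T$ of $V_{tA}$ are fixed by $j^r=j_A=0$:
\begin{equation}
\sigma E=f\left[Z'+x\left(2Z-\lambda X-\tfrac12bS\right)\right],\qquad
\sigma T=f\left[X'+x\left(3X+\tfrac12S-\tfrac12(\lambda-2)W\right)\right].\label{eq:ET}
\end{equation}
The first relation is absent in the axial sector, and the second for $\ell=0$.

\subsection{The remaining constraint}

We have not used $j_t=0$, so Eq.~\eqref{eq:closed} also has unphysical solutions. None of them is a growing mode.

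\begin{lemma}\label{lem:equiv}
In each sector, a growing mode with exponent $\sigma$, $\re\sigma>0$, exists if and only if $-\sigma^2$ is an eigenvalue of $A_p$.
\end{lemma}

\begin{proof}
At $r=1$ all components have Frobenius exponents $\pm\sigma$. The solutions which are square integrable there are $\Phi=f^\sigma F$ with $F$ analytic. At infinity the solutions grow or decay exponentially. A growing mode therefore gives an eigenfunction, which is nonzero by Eq.~\eqref{eq:ET}.

Conversely, define a traceless $\psi$ from an eigenfunction by Eq.~\eqref{eq:ET}. Then $j^a=u\,(\partial_t)^a$ for some function $u$. The residual $e=(\cL-p^2)\psi$ is traceless, and $e^{rr}=e^r{}_A=e_{AB}=0$ by Eq.~\eqref{eq:closed}. Thus only $e^{tr}$ and $e^{tA}$ can be nonzero. The $A$, $r$ and $t$ components of the identity $\nabla_ae^{ab}=(\Box-p^2)j^b$ give, in this order,
\begin{equation*}
e^{tA}=0,\qquad e^{tr}=-f'u,\qquad f'(fu)'=-f\left(\Box u+f'u'-p^2u\right).
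\end{equation*}
Since $\Box f=f'^2$, the last equation says that $j_t=-fu$ solves the scalar equation $\Box j_t=p^2j_t$. In
\begin{equation*}
j_t=-\sigma(S+Z/f)+E'+x(2E-\lambda T)
\end{equation*}
the terms of order $f^{\sigma-1}$ cancel, because $E-Z=O(f^{\sigma+1})$. A nonzero $j_t$ would thus be a growing scalar mode. Hence $j=0$ and $e=0$.

It remains to check regularity in the coordinates $(v,r)$. By Eq.~\eqref{eq:ET}, the components $\psi^{vr}=(Z-E)/f$ and $V^v=(X-T)/f$ are $e^{\sigma v}$ times analytic functions. So is $\psi^{vv}=(2\psi^{vr}+S)/f$, because at the horizon Eq.~\eqref{eq:div} gives
\begin{equation*}
0=j^r-j_t=\left(\sigma+\tfrac12\right)(2\psi^{vr}+S).
\end{equation*}
The solution continues analytically down to $r_{\rm in}$.
\end{proof}

\section{Method: continuation in the spin-2 mass}
\label{sec:method}

\subsection{Growth rates are real}

The matrix $\mathsf V$ is not symmetric, so reality of $\sigma$ needs a proof. We use the positivity of the kinetic energy, found by Prabhu and Wald~\cite{PW}. Their perturbations are smooth at the bifurcation surface, which modes need not be. We therefore give the argument with its boundary terms.

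\begin{lemma}\label{lem:real}
Every growing mode of Schwarzschild has real $\sigma$.
\end{lemma}

\begin{proof}
Suppose $\sigma\notin\mathbb R$, and restrict to one harmonic. The tensor $H=\psi e^{ipz}$ solves the linearized Einstein equations on the black string $g_0+dz^2$, where $z$ has period $2\pi/p$.

\emph{Gauge.} Let $I$ label the angles and $z$. A vector field $\xi^r\partial_r+\xi^I\partial_I\propto e^{\sigma v+ipz}$ changes the horizon values of $H_{vv}$ and $H_{vI}$ by $(2\sigma-1)\xi^r$ and $\sigma\xi_I+\partial_I\xi^r$. We use it to set both to zero.

Let $N=\sqrt f$. The static orthonormal frame contains $N^{-1}\partial_v$ and $N^{-1}\partial_v+N\partial_r$. On the slice $t=0$, every frame component of $H$ is now $N^{2\sigma}$ times a smooth function of $N$ and the remaining coordinates. In this proof $\gamma$ and $D$ are the metric and connection of that slice. Let $q$, $n$, $\beta$ and $k$ be the perturbations of metric, lapse, shift and extrinsic curvature. With $\epsilon=2\re\sigma$, as $N\to0$,
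\begin{equation}
q,\ Dn,\ D\beta=O(N^\epsilon),\qquad n,\ \beta=O(N^{\epsilon+1}),\qquad Dq,\ k=O(N^{\epsilon-1}).\label{eq:orders}
\end{equation}
All of them decay exponentially at infinity.

\emph{The kinetic energy vanishes.} Set $\pi=k-\gamma\tr k$. The linearized ADM equations are
\begin{equation*}
\sigma q_{ij}=2Nk_{ij}+2D_{(i}\beta_{j)},\qquad\sigma\pi=\mathcal Hq+(\delta R)^*n,\qquad D^j\pi_{ij}=0,\qquad\delta R[q]=0.
\end{equation*}
Here $(\delta R)^*n=DDn-\gamma D^2n-n\,{\rm Ric}$ is the adjoint of the linearized scalar curvature. The operator $\mathcal H$ is the Hessian of $\int NR\sqrt\gamma$ at fixed $N$, so it is real and formally symmetric. Integration by parts produces boundary terms bounded by
\begin{equation*}
N|q||Dq|+|q|^2+|n||Dq|+|Dn||q|+|k||\beta|=O(N^{2\epsilon}),
\end{equation*}
which vanish at the horizon. Hence $\sigma\int\pi\cdot\bar q$ is real, and $\bar\sigma\int\pi\cdot\bar q=2\mathcal K$, where
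\begin{equation*}
\mathcal K=\int N\left(|k|^2-|\tr k|^2\right).
\end{equation*}
As $\sigma/\bar\sigma$ is not real, $\mathcal K=0$.

\emph{The kinetic energy is positive.} Solve $D^2\vartheta=\tr k$, with $\vartheta$ decaying at infinity and zero at the horizon. In proper distance this is a regular ODE with an integrable source. So $\vartheta=O(N)$, $D\vartheta=O(1)$ and $DD\vartheta=O(1+N^{\epsilon-1})$. Put $k^0=DD\vartheta-\vartheta\,{\rm Ric}$. The background obeys $R=0$ and $N\,{\rm Ric}=DDN$. It follows that $k^0$ satisfies the momentum constraint, that $\tr k^0=\tr k$, and that
\begin{equation*}
Nk^0_{ij}=D_{(i}\eta_{j)},\qquad\eta=ND\vartheta-\vartheta DN=O(N).
\end{equation*}
Integrating by parts, $k^0$ is orthogonal to $k$ and to itself in the Hermitian form $\mathcal K$. Thus $0=\mathcal K=\int N|k-k^0|^2$, and $k=k^0$.

A normal displacement of the slices by $-\vartheta e^{\sigma t}$ now removes $k$. The first ADM equation shows that a spatial diffeomorphism then removes $q$ and $\beta$. What remains is $(\delta R)^*n=0$, whose trace and $zz$ component give $p^2n=0$. Hence $\psi e^{ipz}$ is pure gauge, with a generator $\xi\propto e^{ipz}$. Its $zz$ and $za$ components vanish, which forces $\xi_z=0$ and then $\xi_a=0$. So $\psi=0$, a contradiction.
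\end{proof}

\subsection{The static limit}

Fix a sector, and let $\mathcal U$ be the set of $p>0$ for which it contains a growing mode. Define $d=S+2Z/f$, $\chi=X/\sqrt f$ and $\Psi=(d,S,\chi,W)$. If $\sigma=0$ and both brackets in Eq.~\eqref{eq:ET} vanish, we can use them to eliminate $Z'$ and $X'$. Equation~\eqref{eq:closed}, now with $P=\partial_rr^2f\partial_r-p^2r^2$, becomes
\begin{align}
Pd&=\left(\lambda+2+x^2/f\right)d-4fS-4\lambda\sqrt f\chi,\nonumber\\
PS&=(\lambda+4-8x)S-2fd+4\lambda\sqrt f\chi,\nonumber\\
P\chi&=\left(\lambda+4-6x+x^2/(4f)\right)\chi+\sqrt f\left(2S-d-(\lambda-2)W\right),\label{eq:static}\\
PW&=(\lambda-2)W-4\sqrt f\chi.\nonumber
\end{align}
As before, absent variables are dropped together with their equations. We call $p>0$ a \emph{static mass} if this system has a real, nonzero, exponentially decaying solution for which $d/f$, $S$, $\chi/\sqrt f$ and $W$ are analytic at $r=1$.

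\begin{lemma}\label{lem:boundary}
The set $\mathcal U$ is open and bounded. Each of its positive boundary points is a static mass.
\end{lemma}

\begin{proof}
The operator $A_p$ is a bounded and relatively compact perturbation of $-\partial_{r_*}^2+p^2f\geq0$. Its spectrum off $[0,\infty)$ thus consists of isolated eigenvalues of finite multiplicity, which persist under small changes of $p$~\cite{Kato}. By Lemma~\ref{lem:equiv}, $\mathcal U$ is open. By Lemma~\ref{lem:real} these eigenvalues are negative. Pairing Eq.~\eqref{eq:Ap} with $r\Phi$ then bounds both $p^2$ and $\sigma^2$ by $\sup_r\|\mathsf V\|$.

Let $p_n\in\mathcal U$ tend to a boundary point $p>0$. Normalize real eigenfunctions $\Phi_n=f^{\sigma_n}F_n$ by $|F_n(1)|=1$. Along a subsequence, $\sigma_n\to\sigma\geq0$ and $F_n(1)$ converges. The $j$th step of the Frobenius recursion divides by $j(j+2\sigma_n)\geq1$. Hence $F_n$ converges locally uniformly with all derivatives, and we obtain a solution $\Phi=f^\sigma F\neq0$. Beyond a radius independent of $n$, Eq.~\eqref{eq:Ap} gives $\partial_{r_*}^2|r\Phi_n|^2\geq p^2|r\Phi_n|^2$. The exponential decay is therefore uniform and passes to $\Phi$. Since $p\notin\mathcal U$, we must have $\sigma=0$.

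Next we show that the brackets in Eq.~\eqref{eq:ET} vanish for $\Phi$. On $r>1$ the tensors $\sigma_n\psi_n$ converge to a time-independent solution of Eq.~\eqref{eq:FP}. It has only time-space components $f\alpha_i$, given by the right-hand sides of Eq.~\eqref{eq:ET}. In particular $\alpha_r=O(1/f)$, while $\alpha_A$ and $\alpha_A'$ are bounded at the horizon. For such a tensor, Eq.~\eqref{eq:FP} in the form $\delta{\rm Ric}[\psi]=-\frac12p^2\psi$ is the Proca equation
\begin{equation*}
{}^{(3)}\nabla^j\left(f^{3/2}({\rm d}\alpha)_{ji}\right)=p^2f^{3/2}\alpha_i
\end{equation*}
on the static slice. Contract with $\alpha^i$ and integrate. The boundary term $f^2({\rm d}\alpha)_{rA}\alpha^A$ is $O(f)$. So $\int f^{3/2}(\frac12|{\rm d}\alpha|^2+p^2|\alpha|^2)=0$ and $\alpha=0$.

At $r=1$ we have $P\Phi=\Phi'-p^2\Phi$. Inserting $Z'$ and $X'$ from the vanishing brackets into the first two rows of Eq.~\eqref{eq:closed} gives
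\begin{equation*}
(p^2+\lambda)Z=-\lambda X,\qquad(p^2+\lambda-2)X=2Z\qquad\text{at }r=1.
\end{equation*}
In every sector this forces $Z(1)=X(1)=0$. Then $Z'(1)=-S(1)/2$, so $d(1)=0$. Thus $p$ is a static mass.
\end{proof}

\subsection{Counting static solutions}

Static masses correspond to negative modes of the Euclidean Schwarzschild metric. The spherical one was found numerically by Gross, Perry and Yaffe~\cite{GPY}.

\begin{lemma}\label{lem:static}
There is no static mass for $\ell\geq1$. For $\ell=0$ there is at most one, and it is smaller than $1$.
\end{lemma}

\begin{proof}
The system \eqref{eq:static} is symmetric with respect to $|\Psi|^2=\frac12d^2+S^2+2\lambda\chi^2+\frac12\lambda(\lambda-2)W^2$. A static solution satisfies
\begin{equation}
\mathcal Q[\Psi]\equiv\int_1^\infty\left(r^2f|\Psi'|^2+\mathcal W\right)dr=-p^2\int_1^\infty r^2|\Psi|^2dr<0,\label{eq:Q}
\end{equation}
where
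\begin{align*}
\mathcal W={}&\tfrac12\left(\lambda+2+\frac{x^2}{f}\right)d^2+(\lambda+4-8x)S^2+2\lambda\left(\lambda+4-6x+\frac{x^2}{4f}\right)\chi^2+\tfrac12\lambda(\lambda-2)^2W^2\\
&-4fSd+4\lambda\sqrt f\chi\left(2S-d-(\lambda-2)W\right).
\end{align*}
Expanding $\int r^2f(y'-yu'/u)^2dr\geq0$ with $u=x^\alpha f^\beta$ gives the Hardy inequality
\begin{equation}
\int_1^\infty r^2fy'^2dr\geq\int_1^\infty\left(\alpha-\alpha^2f+2\alpha\beta x-\beta^2\frac{x^2}{f}\right)y^2dr.\label{eq:Hardy}
\end{equation}
Its boundary term is $\beta y(1)^2$, which vanishes in each use below. We always discard the term $x^2d^2/(2f)$ and the unused derivative terms.

\emph{Polar $\ell\geq2$ and axial $\ell\geq1$.} Apply Eq.~\eqref{eq:Hardy} to $\chi$ with $(\alpha,\beta)=(1,\frac12)$. Then $\mathcal Q$ is at least the integral of
\begin{equation*}
\tfrac12\lambda\left((\lambda-2)W-4\sqrt f\chi\right)^2+2\left(\lambda\chi+\sqrt f(2S-d)\right)^2+\tfrac12(\lambda-2+4x)d^2+(\lambda-4)S^2+4fSd.
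\end{equation*}
The last three terms are absent in the axial sector. For $\lambda\geq6$ their sum is at least $2(|d|-|S|)^2$. So $\mathcal Q\geq0$.

\emph{Polar $\ell=1$.} Apply Eq.~\eqref{eq:Hardy} to $S$ with $(2,0)$ and to $\chi$ with $(2,\frac12)$. Then
\begin{equation*}
\mathcal Q\geq\int_1^\infty\left[\left(4\chi+\sqrt f(2S-d)\right)^2+(2-f)d^2\right]dr\geq0.
\end{equation*}

\emph{$\ell=0$.} Here $\mathcal W\geq(d-2fS)^2-4x^2S^2$, so that
\begin{equation*}
\mathcal Q\geq\int_0^1\left[(1-x)(\partial_xS)^2-4S^2\right]dx,\qquad S|_{x=0}=0.
\end{equation*}
The operator $-\partial_x(1-x)\partial_x$ has eigenfunctions $J_0(j_{0,n}\sqrt{1-x})$ and eigenvalues $j_{0,n}^2/4$, where $j_{0,n}$ are the zeros of the Bessel function $J_0$. Since $j_{0,2}>4$, $\mathcal Q$ is not negative definite on any two-dimensional space. Solutions for two different static masses would be orthogonal for both forms in Eq.~\eqref{eq:Q} and would span such a space.

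Finally, let $p\geq1$ and apply Eq.~\eqref{eq:Hardy} to $S$ with $(3,0)$. Then $\mathcal Q+p^2\int r^2|\Psi|^2dr$ is at least the integral of
\begin{equation*}
(d-2fS)^2+\left(x^{-2}-6+9x-4x^2\right)S^2=(d-2fS)^2+r^2f\left[1+xf(1-4x)\right]S^2.
\end{equation*}
The square bracket is at least $1/4$, which contradicts Eq.~\eqref{eq:Q}.
\end{proof}

\section{Results: stability and instability of the Ricci-flat subsector}
\label{sec:results}

\subsection{Schwarzschild: only the monopole can grow}

\begin{theorem}\label{thm:Schw}
There is a constant $\pc\in(4/5,1)$ such that a Schwarzschild black hole is mode stable in QG if and only if $2Mm_2\geq\pc$. For all masses, every growing mode is spherically symmetric and has $\cR=0$ and real $\sigma$.
\end{theorem}

\begin{proof}
A nonempty bounded set $\mathcal U$ has a positive boundary point, namely its supremum. By Lemmas~\ref{lem:boundary} and \ref{lem:static}, $\mathcal U$ is therefore empty for $\ell\geq1$. For $\ell=0$, Collingbourne~\cite[Thm.~1.1]{Coll} constructs, for every $p\in[3/10,4/5]$, an exponentially growing solution of Eq.~\eqref{eq:FP} which is smooth at the future horizon and decays exponentially at infinity. So $\mathcal U$ is open, bounded, contains $4/5$, and has exactly one positive boundary point $\pc<1$. Hence $\mathcal U=(0,\pc)$.
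\end{proof}

The numerical value in the literature is $\pc\approx0.876$~\cite{GRR}.

\subsection{Kerr: growing modes for every spin and every mass}

\begin{theorem}\label{thm:Kerr}
Let $0<|a|<M$ and $m_0,m_2>0$. Choose any integer $m$ with $m\Omega_H>m_0$. For every sufficiently large $\ell$ there is a number $\rho$ with $0<|\rho|<1$ such that, for all large integers $n$, Kerr has a growing mode with $\psi=0$, angular numbers $(\ell,m)$ and $\sigma=-i\omega_n$, where
\begin{equation}
\re\omega_n=m_0-\frac{M^2m_0^3}{2n^2}+O(n^{-3}),\qquad
\im\omega_n=\frac{M^2m_0^3}{2\pi n^3}\left(\log\frac1{|\rho|}+o(1)\right).\label{eq:rates}
\end{equation}
\end{theorem}

We use high overtones, for which the black hole enters only through one reflection coefficient $\rho$. This is the idea of quantum defect theory~\cite{Seaton}. The hydrogenic form of $\re\omega_n$ is familiar for $Mm_0\ll1$~\cite{Det}. Here $Mm_0$ is arbitrary.

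\begin{proof}
Separate Eq.~\eqref{eq:trace} as $\cR=e^{-i\omega t+im\phi}\Theta(\theta)w(r)/\sqrt\Delta$. The spheroidal equation for $\Theta$ depends on $\omega$ only through $a^2(\omega^2-m_0^2)$. Near $\omega=m_0$ it has a simple eigenvalue $\Lambda(\omega)$ which is holomorphic, real for real $\omega$, and equal to $\lambda=\ell(\ell+1)$ at $m_0$. With $K=(r^2+a^2)\omega-am$, the radial equation is~\cite{Dolan,SR}
\begin{equation}
w''+Qw=0,\qquad Q=\frac{K^2+M^2-a^2}{\Delta^2}-\frac{\Lambda+a^2\omega^2-2am\omega+m_0^2r^2}{\Delta}=-k^2+\frac Br+O(r^{-2}),\label{eq:radial}
\end{equation}
where $k^2=m_0^2-\omega^2$ and $B=2M(2\omega^2-m_0^2)$. The solution which makes $\cR$ smooth across the future horizon is
\begin{equation*}
w_H=\sqrt\Delta\,(r-r_+)^{-iK(r_+)/(r_+-r_-)}\left(1+O(r-r_+)\right).
\end{equation*}
It is holomorphic in $\omega$ near $m_0$. The solution $w_\infty$ which decays at infinity is holomorphic where $\re k>0$. We need $w_H\propto w_\infty$ at some $\omega$ with $\im\omega>0$.

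At $\omega=m_0$ there is a solution $w_{\rm out}\sim r^{1/4}\exp[i(2\sqrt{B_0r}+\pi/4)]$, with $B_0=2Mm_0^2$. Since $\partial_\omega Q=2\omega+O(1/r)$, we can fix $r_0$ such that $\im Q>0$ whenever $r\geq r_0$, $\im\omega>0$ and $\omega$ is near $m_0$. Expand the Cauchy data at $r_0$ of any solution $w$ in those of $w_{\rm out}$ and $\bar w_{\rm out}$, with coefficients $c_{\rm out}$ and $c_{\rm in}$. Then
\begin{equation}
\im(\bar ww')(r_0)=\sqrt{B_0}\left(|c_{\rm out}|^2-|c_{\rm in}|^2\right).\label{eq:flux}
\end{equation}
Let $\rho_H(\omega)$ and $\rho_\infty(\omega)$ be the ratios $c_{\rm in}/c_{\rm out}$ for $w_H$ and $w_\infty$. The mode condition is $\rho_\infty=\rho_H$.

\emph{Horizon side.} At $\omega=m_0$ the flux $\im(\bar w_Hw_H')$ is independent of $r$ and equals $-K(r_+)$. It is positive because $m\Omega_H>m_0$. Hence $\rho_H$ is holomorphic near $m_0$, and $\rho\equiv\rho_H(m_0)$ obeys $|\rho|<1$. Lemma~\ref{lem:barrier} in App.~\ref{app:threshold} shows that $\rho\neq0$ for large $\ell$.

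\emph{Infinity side.} For $\im\omega>0$ we have $\im(\bar w_\infty w_\infty')(r_0)=\int_{r_0}^\infty\im Q\,|w_\infty|^2dr>0$, so $|\rho_\infty|<1$. For real $\omega<m_0$ we have $|\rho_\infty|=1$. Introduce $\nu=B/(2k)$. For large $|\nu|$, the frequency is a power series in $\nu^{-2}$ with real coefficients,
\begin{equation}
\omega=m_0-\frac{M^2m_0^3}{2\nu^2}+O(\nu^{-4}).\label{eq:omega}
\end{equation}
Choose $\delta_0$ with $e^{2\pi i\delta_0}=\rho$, so that $\im\delta_0=\frac1{2\pi}\log(1/|\rho|)>0$. Put $\nu=n+\delta$, with $\delta$ in the half disc $|\delta|\leq|\delta_0|+1$, $\im\delta\geq0$. There $\im\omega=M^2m_0^3n^{-3}(1+O(1/n))\im\delta$.

\emph{Matching.} For large $n$, the function $\rho_\infty-e^{2\pi i\delta}$ is continuous on the half disc, holomorphic inside, and bounded by $2$. By Lemma~\ref{lem:defect} in App.~\ref{app:threshold}, it tends to zero uniformly on the diameter as $n\to\infty$. By the two-constants theorem it tends to zero locally uniformly inside. So $\rho_\infty-\rho_H\to e^{2\pi i\delta}-\rho$ there. Hurwitz's theorem gives zeros $\delta_n\to\delta_0$ of $\rho_\infty-\rho_H$, and Eq.~\eqref{eq:omega} gives Eq.~\eqref{eq:rates}.
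\end{proof}

\subsection{Nonlinear instability}

For $U=(g-g_0,\cR,\tR)$ on a slice of constant $\tau$, define
\begin{equation*}
\|U\|_s=\|(g-g_0,\cR)\|_{H^{s+1}}+\|\partial_\tau(g,\cR)\|_{H^s}+\|\tR\|_{H^s}+\|\partial_\tau\tR\|_{H^{s-1}}.
\end{equation*}

\begin{theorem}\label{thm:nonlinear}
Let $0<|a|<M$, or let $a=0$ and $2Mm_2<\pc$. Let $\gamma=\re\sigma$ be the rate of a growing mode, and let $s\geq10$. Then there is an exact vacuum solution $g$ of QG on some region $(-\infty,\tau_1]\times\Sigma$ such that
\begin{equation*}
\|U(\tau)\|_s\leq Ce^{\gamma\tau},\qquad R_{ab}[g]\neq0\ \text{ at some point with }r>r_+.
\end{equation*}
For the modes of Theorem~\ref{thm:Kerr}, the Ricci scalar is nonzero at that point.
\end{theorem}

Early slices of $g$ carry data which satisfy all constraints and are arbitrarily close to those of $g_0$. All of these data evolve to the same nonzero Ricci curvature. The black hole is thus nonlinearly unstable, and no change of gauge or of $(M,a)$ removes the instability.

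We correct a high-order approximate solution backwards from $\tau=-\infty$. This strategy is due to Grenier~\cite{Grenier} and to Duyckaerts and Merle~\cite{DM}, for other equations. It spares us from solving the nonlinear constraints on a slice.

\begin{proof}
\emph{Approximate solution.} Let $\mathfrak E_\gamma$ denote the finite sums of fields $e^{\sigma\tau}\tau^nu$ with $\re\sigma=\gamma$, $n\geq0$ and $u\in H^\infty$. A product of elements of $\mathfrak E_{j\gamma}$ and $\mathfrak E_{j'\gamma}$ lies in $\mathfrak E_{(j+j')\gamma}$, and we call $j$ the order. Let $h_1\in\mathfrak E_\gamma$ be the real part of Eq.~\eqref{eq:h} for the given mode.

Suppose that the expansion of $\mathcal E[g_0+h_1+\dots+h_{j-1}]$ has no terms of order less than $j$. Since $\mathcal E$ is identically conserved, its term $F_j$ of order $j$ is divergence free with respect to $g_0$. Lemma~\ref{lem:solve} in App.~\ref{app:solve} gives a real $h_j\in\mathfrak E_{j\gamma}$ with $\delta\mathcal E[h_j]=-F_j$. By induction, $g_J=g_0+h_1+\dots+h_J$ satisfies
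\begin{equation*}
\mathcal E[g_J]=O\left(e^{(J+1/2)\gamma\tau}\right)\quad\text{as }\tau\to-\infty,
\end{equation*}
in every $H^s$ and with all time derivatives. Let $U_J$ consist of $g_J-g_0$ and the Ricci variables of $g_J$.

\emph{Reduced equations.} Let $\Upsilon^a=g^{bc}(\Gamma^a_{bc}[g]-\Gamma^a_{bc}[g_J])$, and replace $R_{ab}$ in Eq.~\eqref{eq:metric} by $R_{ab}-\nabla_{(a}\Upsilon_{b)}$. Equations~\eqref{eq:metric}--\eqref{eq:traceless} become wave equations with the operator $g^{ab}\partial_a\partial_b$. The first two contain no derivative of $\tR$. The third contains at most two derivatives of $(g,\cR)$, and their second time derivatives are supplied by the first two. The standard energy estimate therefore closes in $\|\cdot\|_s$, as in~\cite{Noakes}.

Apply it to $V=U-U_J$, for $\tau\leq\tau_1$. We take $\tau_1=\tau_1(J)$ so negative that $U_J$ and its first $s+4$ derivatives are smaller than a fixed constant. As long as $\|V\|_s$ is small,
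\begin{equation*}
\frac{d}{d\tau}\|V\|_s\leq C_s\|V\|_s+C_Je^{(J+1/2)\gamma\tau}
\end{equation*}
holds in an equivalent energy norm. The constant $C_s$ does not depend on $J$. Choose $J\gamma>C_s$ and solve with $V=\partial_\tau V=0$ at $\tau=\tau_0$. After decreasing $\tau_1$ if necessary, Gronwall's inequality gives existence on $[\tau_0,\tau_1]$ and
\begin{equation}
\|V(\tau)\|_s\leq C_J'e^{(J+1/2)\gamma\tau},\label{eq:V}
\end{equation}
uniformly in $\tau_0$. As $\tau_0\to-\infty$, a subsequence converges locally to a solution on $(-\infty,\tau_1]$ with the same bound.

\emph{Constraints.} By Eqs.~\eqref{eq:trace} and \eqref{eq:traceless}, the trace $\mathfrak t=g^{ab}\tR_{ab}$ obeys $\Box\mathfrak t=[m_2^2+(\kappa+\frac23)\cR]\mathfrak t$. Its energy norm at time $\tau$ is at most a constant times $e^{C'(\tau-\tau_0)}$ times that at $\tau_0$, with $C'$ independent of $J$. The latter is $O(e^{(J+1/2)\gamma\tau_0})$ by Eq.~\eqref{eq:V}. If $J\gamma>C'$, the limit $\tau_0\to-\infty$ gives $\mathfrak t=0$.

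Next, the reduced metric equation says that
\begin{equation*}
\Xi_{ab}\equiv\tR_{ab}-\tfrac14g_{ab}\cR-G_{ab}[g]=-\nabla_{(a}\Upsilon_{b)}+\tfrac12g_{ab}\nabla^c\Upsilon_c.
\end{equation*}
Equations~\eqref{eq:trace} and \eqref{eq:traceless} say that the right-hand side of Eq.~\eqref{eq:EL} vanishes when $G_{ab}$ is replaced by $G_{ab}+\Xi_{ab}$ and the other Ricci variables accordingly. Hence
\begin{equation*}
m_2^2\,\mathcal E_{ab}[g]=\Box\Xi_{ab}-\kappa(\nabla_a\nabla_b-g_{ab}\Box)\tr\Xi+O(\Xi),
\end{equation*}
where $O(\cdot)$ denotes terms linear in the arguments, with coefficients that are bounded together with their derivatives. Set $\mathcal B_b=\nabla^a\Xi_{ab}$ and take the divergence of the last two equations. Commuting derivatives, we find
\begin{equation*}
\Box\Upsilon_b=-2\mathcal B_b-R_{bc}\Upsilon^c,\qquad\Box\mathcal B_b=O(\nabla\Upsilon,\nabla\nabla\Upsilon).
\end{equation*}
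This homogeneous linear system has an energy estimate for $(\Upsilon,\mathcal B)\in H^2\times H^1$, again with a rate independent of $J$. Both fields vanish for $V=0$ and are thus bounded by Eq.~\eqref{eq:V}. For large $J$ the same argument gives $\Upsilon=0$. Therefore $\Xi=0$ and $\mathcal E[g]=0$.

Finally, $R_{ab}[g]=\delta R_{ab}[h_1]+O(e^{3\gamma\tau/2})$. At a spatial point with $r>r_+$ where the mode is nonzero, the first term dominates along a sequence $\tau\to-\infty$. For the modes of Theorem~\ref{thm:Kerr} the same holds for the trace.
\end{proof}

\section{Discussion}
\label{sec:discussion}

\subsection{Key results}

For all positive and finite $m_0$ and $m_2$, the subextremal Kerr family splits as follows.
\begin{itemize}
\item If $a=0$ and $2Mm_2\geq\pc$, no massive mode grows, for any multipole or parity.
\item If $a=0$ and $2Mm_2<\pc$, only the spin-2 monopole grows. The black hole is nonlinearly unstable.
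\item If $a\neq0$, infinitely many spin-0 modes grow. The black hole is nonlinearly unstable.
\end{itemize}
The first two items strengthen the numerical finding of~\cite{HL} that the monopole is the dominant unstable mode. The third shows that the suggested stability of the Ricci-flat subsector cannot hold for unlimited times, for any choice of the masses.

This does not conflict with the simulations of~\cite{HL}, which cover a finite time. For $Mm_0\gg1$ the WKB growth rates are exponentially small~\cite{ZE}, and we make no claim that the instability is observable in that regime.

\subsection{Outlook}

The stable half of Theorem~\ref{thm:Schw} is a statement about modes. Decay estimates and nonlinear orbital stability of Schwarzschild above the threshold remain open. The closed system \eqref{eq:closed} may be a useful starting point. A nonlinear result would have to allow for the fact that arbitrarily slowly rotating black holes are unstable.

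Theorem~\ref{thm:Kerr} uses the spin-0 field, so it does not cover the Einstein--Weyl limit $m_0=\infty$. Its proof needs a Coulomb tail, a superradiant flux and a centrifugal barrier. The recent separation of the massive spin-2 equations on Kerr~\cite{DS} may allow the same argument in that limit. Finally, Theorem~\ref{thm:nonlinear} does not determine the endpoint of the instabilities, for which simulations~\cite{ES,HL2} remain the main source of information.

\appendix

\section{Components of the spin-2 equation}
\label{app:components}

On the rescaled components $(\psi_{\alpha\beta},V_{\alpha A},S_{AB})$, the spacetime connection acts as $D$ along the $(t,r)$ plane and as $\cD_C+\Gamma_C$ along the sphere. Here
\begin{equation*}
(\Gamma_C\psi)_{\alpha\beta}=-2r_{(\alpha}V_{\beta)C},\qquad
(\Gamma_C\psi)_{\alpha A}=-r_\alpha S_{CA}+\Omega_{CA}r^\beta\psi_{\alpha\beta},\qquad
(\Gamma_C\psi)_{AB}=2\Omega_{C(A}X_{B)}.
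\end{equation*}
A contraction gives Eq.~\eqref{eq:div}. Moreover, $r^2(\Box-p^2)=P+\cD^2+2\Gamma^C\cD_C+\Gamma^C\Gamma_C$. On the three blocks,
\begin{align*}
2\Gamma^C\cD_C\psi&=\left(-4r_{(\alpha}\cD^AV_{\beta)A},\ \ -2r_\alpha\cD^BS_{AB}+2r^\beta\cD_A\psi_{\alpha\beta},\ \ 4\cD_{(A}X_{B)}\right),\\
\Gamma^C\Gamma_C\psi&=\left(2r_\alpha r_\beta S-4r_{(\alpha}\psi_{\beta)\gamma}r^\gamma,\ \ -4r_\alpha X_A-fV_{\alpha A},\ \ -2fS_{AB}+2\Omega_{AB}Z\right).
\end{align*}
The sectional curvatures are $x^3$ for the $(t,r)$ plane and the angular plane, and $-x^3/2$ for mixed planes. For traceless $\psi$, the term $2r^2R_{acbd}\psi^{cd}$ therefore has blocks
\begin{equation*}
\left(-2x\psi_{\alpha\beta}-3xg_{\alpha\beta}S,\ \ xV_{\alpha A},\ \ -2xS_{AB}+3x\Omega_{AB}S\right).
\end{equation*}
Adding these contributions gives Eq.~\eqref{eq:components}.

\section{The Kerr radial equation at threshold}
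\label{app:threshold}

\begin{lemma}\label{lem:barrier}
For fixed $m$ with $m\Omega_H>m_0$ and all large $\ell$, $\rho_H(m_0)\neq0$.
\end{lemma}

\begin{proof}
Set $\omega=m_0$, $dy=r^{3/2}dr/\Delta$ and $u=r^{3/4}w_H/\sqrt\Delta$. Then $u_{yy}+qu=0$ on the real line, with
\begin{equation*}
q=q_0-\lambda\frac{\Delta}{r^3},\qquad
q_0=\frac{K^2-\Delta\left(a^2m_0^2-2amm_0+m_0^2r^2\right)}{r^3}-\frac{3\Delta}{4}\left(\frac{\Delta'}{r^4}-\frac{7\Delta}{4r^5}\right).
\end{equation*}
The function $q_0$ is a polynomial in $1/r$ which does not depend on $\lambda$. Its end values $K(r_+)^2/r_+^3$ and $B_0$ are positive. As a function of $1/r\in[0,1/r_+]$, $\Delta/r^3$ is positive inside and has simple zeros at both ends. Hence there are fixed radii $r_+<r_1<r_2$ such that, for large $\lambda$, $q$ decreases for $r\leq r_1$, is at most $-1$ on $[r_1,r_2]$, and increases for $r\geq r_2$.

Below, $C$ denotes constants independent of $\lambda$. The two zeros $y_1<y_2$ of $q$ lie at $r-r_+\geq1/(C\lambda)$ and $r\leq C\lambda$. Thus $y_2-y_1\leq C\sqrt\lambda$.

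Suppose $\rho_H(m_0)=0$. Then $u_y/u\to i\sqrt q$ at both ends. Let $\mathcal F=\im(\bar uu_y)>0$ be the constant flux. The function $|u_y|^2+q|u|^2$ tends to $2\sqrt q\,\mathcal F$ at both ends, and its derivative is $q_y|u|^2$. It therefore decreases from each end towards the nearest zero of $q$. This gives $|u_y(y_j)|^2\leq C\mathcal F$ for $j=1,2$. Now consider
\begin{equation*}
I=\int_{y_1}^{y_2}\left(|u_y|^2+|q||u|^2\right)dy=\re\left[\bar uu_y\right]_{y_1}^{y_2}.
\end{equation*}
At some point of $[r_1,r_2]$ we have $|u|^2\leq CI$. By Cauchy--Schwarz, $|u|^2\leq C\sqrt\lambda\,I$ on all of $[y_1,y_2]$. The boundary expression then gives $I\leq C\sqrt\lambda\,\mathcal F$.

On the other hand, the integrand is at least $2\sqrt{|q|}\,\mathcal F$. For $r_2\leq r\leq\sqrt\lambda$ we have $\sqrt{|q|}\,dy\geq C^{-1}\sqrt\lambda\,dr/r$. Hence $I\geq C^{-1}\sqrt\lambda\log\lambda\;\mathcal F$. The two bounds are incompatible for large $\lambda$.
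\end{proof}

\begin{lemma}\label{lem:defect}
Let $\nu=n+\delta$. As $n\to\infty$, $\rho_\infty\to e^{2\pi i\delta}$ uniformly for real $\delta$ in a bounded interval.
\end{lemma}

\begin{proof}
In the variable $z=k^2r/B$, Eq.~\eqref{eq:radial} reads
\begin{equation*}
w_{zz}=\left(4\nu^2\varphi+\varphi_1\right)w,\qquad\varphi=1-1/z,\qquad|\varphi_1|\leq C/z^2\quad(r\geq r_0),
\end{equation*}
with $C$ independent of $\nu$. Define the real variable $\zeta$ by $\frac23\zeta^{3/2}=\int_1^z\sqrt\varphi\,dz$, continued through $z=1$. By Olver's turning-point theorem~\cite[Ch.~11, Thm.~3.1]{Olver}, the decaying solution is
\begin{equation*}
(\zeta/\varphi)^{1/4}\left[{\rm Ai}\big((2\nu)^{2/3}\zeta\big)+\varepsilon\right].
\end{equation*}
For $z<1$, the error $\varepsilon$ and its derivative are bounded by the envelopes of the Airy term and its derivative, multiplied by $C(e^{C\mathcal V/\nu}-1)$. Here
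\begin{equation*}
\mathcal V=\int_z^\infty\left|\,|\varphi|^{-1/4}\partial_z^2|\varphi|^{-1/4}-\varphi_1|\varphi|^{-1/2}-\frac{5|\varphi|^{1/2}}{16|\zeta|^3}\right|dz.
\end{equation*}
The integrand is integrable at $z=1$ and at infinity, and it is $O(z^{-3/2})$ near $0$. So $\mathcal V/\nu\leq C/(\nu\sqrt z)\leq Cr^{-1/2}$.

At fixed $r$ and for $\nu\to\infty$, the phase of the Airy function is $2\nu\int_z^1\sqrt{-\varphi}\,dz=\pi\nu-2\sqrt{B_0r}+o(1)$. With a suitable normalization and $\Theta_\delta=2\sqrt{B_0r}+\pi/4-\pi\delta$, we obtain
\begin{equation*}
w_\infty=r^{1/4}\left[\cos\Theta_\delta+O(r^{-1/2})+o(1)\right],\qquad
w_\infty'=-\sqrt{B_0}\,r^{-1/4}\left[\sin\Theta_\delta+O(r^{-1/2})+o(1)\right].
\end{equation*}
The $O$-terms are uniform in $\nu$. The Cauchy data at $r_0$ are thus bounded. Along any sequence on which they and $\delta$ converge, the limit solves Eq.~\eqref{eq:radial} at $\omega=m_0$, and its asymptotics identify it as $\re(e^{-i\pi\delta}w_{\rm out})$. For this solution $c_{\rm in}/c_{\rm out}=e^{2\pi i\delta}$.
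\end{proof}

\section{Solving the linearized equations with growing sources}
\label{app:solve}

Let $\cL_\sigma=e^{-\sigma\tau}\cL\,e^{\sigma\tau}$ act on $\tau$-independent symmetric tensors, with $\re\sigma>0$. We use two results on this massless operator, which is the linearized Einstein operator in harmonic gauge. Both hold for all $|a|<M$.

\begin{itemize}
\item[(A)] For all sufficiently large $s$ and $R$,
\begin{equation*}
\|u\|_{H^s(r\leq R)}\leq C\left(\|\cL_\sigma u\|_{H^{s-1}(r\leq2R)}+\|u\|_{H^{s-1}(r\leq2R)}\right).
\end{equation*}
The adjoint obeys the same estimate with $(s,s-1)$ replaced by $(1-s,-s)$, on distributions supported in $r\geq r_{\rm in}$. These are the horizon and ergoregion estimates of Vasy~\cite{Vasy}. They form the interior part of the Fredholm theory for $\cL_\sigma$ in~\cite{HHV,AHW,HHV2}.
\item[(B)] $\cL_\sigma$ is invertible on outgoing fields; see~\cite{HHV} for $a=0$ and~\cite{AHW} for $a\neq0$. In particular, for smooth $F$ of bounded support, $\cL_\sigma u=F$ has a smooth solution which decays exponentially with its derivatives on our slices.
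\end{itemize}

\begin{lemma}\label{lem:solve}
Let $\gamma>0$. For every divergence-free symmetric $F\in\mathfrak E_\gamma$ there is $h\in\mathfrak E_\gamma$ with $\delta\mathcal E[h]=F$.
\end{lemma}

\begin{proof}
\emph{Step 1: $\cL-\mu^2$ maps $\mathfrak E_\gamma$ onto itself for every $\mu\geq0$.} The estimates (A) are unaffected by the mass term. At large $r$, the coefficients of $\cL_\sigma-\mu^2$ differ by $O(1/r)$ from those of $\partial_i\partial_i-\sigma^2-\mu^2$. This operator is invertible from $H^s(\mathbb R^3)$ to $H^{s-2}(\mathbb R^3)$ for every $s$, because $\sigma^2+\mu^2\notin(-\infty,0]$. A partition of unity gives global estimates for $\cL_\sigma-\mu^2$ and its adjoint, with compact error terms. Hence
\begin{equation*}
\cL_\sigma-\mu^2:\ \{u\in H^s:\cL_0u\in H^{s-1}\}\to H^{s-1}
\end{equation*}
is a holomorphic Fredholm family on $\re\sigma>0$. It is invertible for large real $\sigma$, by the energy estimate for the wave equation. It therefore has index zero and a meromorphic inverse. The inverses for different $s$ agree, so their Laurent coefficients preserve $H^\infty$. For the source $e^{\sigma_0\tau}\tau^nu$, a solution in $\mathfrak E_\gamma$ is
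\begin{equation*}
n!\operatorname*{Res}_{\sigma=\sigma_0}\frac{e^{\sigma\tau}(\cL_\sigma-\mu^2)^{-1}u}{(\sigma-\sigma_0)^{n+1}}.
\end{equation*}
Taking traces gives the same result for $\Box-\mu^2$ on scalars.

\emph{Step 2: the massless operators are injective on $\mathfrak E_\gamma$.} By (B), $\cL_\sigma$ has dense range. Being Fredholm of index zero, it is invertible. Considering the highest power of $\tau$ for each exponent shows that $\cL$ is injective on $\mathfrak E_\gamma$. If $\Box\varphi=0$, then $\cL(\varphi g_0)=0$ and so $\varphi=0$. If $\Box\xi_a=0$, then $\cL\nabla_{(a}\xi_{b)}=0$, so $\xi$ is a Killing field. The only Killing field in $\mathfrak E_\gamma$ is zero.

\emph{Step 3: construction of $h$.} Equation~\eqref{eq:EL} gives $\tr\delta\mathcal E=m_0^{-2}(\Box-m_0^2)\delta R$, and $\delta R[\varphi g_0]=-3\Box\varphi$. By Step 1 we can choose $\varphi$ such that $\hat F=F-\delta\mathcal E[\varphi g_0]$ is traceless. It is still divergence free.

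Solve $(\cL-m_2^2)\chi=\hat F$. The trace of $\chi$ solves the homogeneous equation, so we may discard it. The divergence $j_b=\nabla^a\chi_{ab}$ then obeys $\Box j=m_2^2j$. Add to $\chi$ the traceless homogeneous solution
\begin{equation*}
2\nabla_{(a}\xi_{b)}-\tfrac12g_{ab}\nabla^c\xi_c,\qquad\xi_a=-\frac1{m_2^2}\left(j_a-\frac{\nabla_a\nabla^cj_c}{3m_2^2}\right).
\end{equation*}
Its divergence is $m_2^2\xi_b+\frac12\nabla_b\nabla^c\xi_c=-j_b$. So $\chi$ is now traceless and divergence free.

Finally, solve $\cL\hat h=2m_2^2\chi$. The trace and divergence of $\hat h$ solve massless homogeneous equations and vanish by Step 2. Hence $\delta R[\hat h]=0$ and $\delta G[\hat h]=-m_2^2\chi$. Equation~\eqref{eq:EL} gives $\delta\mathcal E[\hat h]=(\cL-m_2^2)\chi=\hat F$, and $h=\varphi g_0+\hat h$ is the required solution.
\end{proof}

\end{document}
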